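# Convex partitions of hyperplane arrangements and trees in semi-algebraic hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue and Soberón asked how large $d$ hyperplane arrangements in $\mathbb R^d$ must be so that space can be cut into $r$ convex parts, each containing all vertices of $n$ hyperplanes from every arrangement. We show that the answer is exactly $(n-1)^r+1$ for $d=2$, is $2^{n^{\lfloor r/2\rfloor+o(1)}}$ for $d=3$, and is a tower of height exactly $d-1$ in general. The main tool is a structure theorem for semi-algebraic colourings of triples. It also shows that off-diagonal Ramsey numbers of 3-uniform semi-algebraic hypergraphs are quasi-polynomial.

## 1. Introduction

Families of hyperplanes in $\mathbb R^d$ are assumed to be in general position: every $d$ members meet in a single point, called a *vertex*, and no $d+1$ meet. A set *encloses* a family if it contains all its vertices. A *convex partition* is a cover of $\mathbb R^d$ by closed convex sets, possibly empty, with disjoint interiors. For $n>d$ define:

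- $f_{d,r}(n)$, the least $N$ such that any $d$ families of $N$ hyperplanes admit a convex partition into $r$ parts, each enclosing $n$ members of every family;
- $R_{d,r}(n)$, the least $N$ such that, for any $N$ hyperplanes and any convex partition into $r$ parts, some part encloses $n$ of them.

Thus $R_{d,2}$ is the one-sided hyperplane function $\mathrm{OSH}_d$. Put $\operatorname{twr}_1(x)=x$ and $\operatorname{twr}_{k+1}(x)=2^{\operatorname{twr}_k(x)}$. Logarithms are binary, and constants may depend on the fixed parameters.

### Previous results

Dujmović and Langerman [DL] introduced the case $r=2$, a ham sandwich theorem for hyperplanes. Xue and Soberón [XS] posed the problem of determining $f_{d,r}$. In the plane they proved
$$(n-1)^r<f_{2,r}(n)\le\big\lceil r^{r\ln(3/2)}(n+2r)^r\big\rceil ,$$
and asked whether the leading factor is needed. It is not needed when $r$ is a power of two.

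For $d\ge3$, Conlon, Fox, Pach, Sudakov and Suk [CFPSS] proved $\mathrm{OSH}_d(n)\le\operatorname{twr}_{d-1}(Cn^2\log n)$, which also bounds $f_{d,2}$. The cups–caps construction gives $\mathrm{OSH}_3(n)\ge2^{cn}$, and Eliáš and Matoušek [EM] proved $\mathrm{OSH}_4(n)\ge2^{2^{cn}}$. To my knowledge, the tower height was unknown for $d\ge5$, and for $d,r\ge3$ the only recorded upper bounds came from repeated bisection.

### New results

**Theorem 1.** Fix $r\ge2$.

(a) For every $n\ge3$, $\ f_{2,r}(n)=(n-1)^r+1$.

(b) For every $n\ge4$,
$$2^{(n-2)^{\lfloor r/2\rfloor}}<f_{3,r}(n)\le 2^{Cn^{\lfloor r/2\rfloor}\log^{4r+2}n}.$$

(c) For every $d\ge3$ there is $c_d>0$ such that, for large $n$,
$$\operatorname{twr}_{d-1}(n^{c_d})\le f_{d,r}(n)\le R_{d,r}(n)\le\operatorname{twr}_{d-1}\big(Cn^{\lfloor r/2\rfloor}\log^{4r+2}n\big).$$

For $r=2$, this determines the tower height of $\mathrm{OSH}_d$ in every dimension and lowers the top of the tower from $n^2\log n$ to $n^{1+o(1)}$. The new exponent is optimal for $d=3$ and, by [EM], for $d=4$.

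The upper bounds rest on a general theorem. A colouring of ordered tuples of points of $\mathbb R^q$ has *complexity $t$* if it is determined by the truth values of $t$ inequalities $f_i\ge0$, with polynomials $f_i$ of degree at most $t$. A *tree of height $h$* is the complete binary tree with $2^h$ leaves. Its *nodes* are the non-leaf vertices, and the *halves* of a node are the trees rooted at its children. We write $x\wedge y$ for the lowest common ancestor of two leaves.

**Theorem 2 (tree theorem).** There is $C=C(q,t)$ with the following property. Let $\chi$ be a colouring of complexity $t$ of the triples of $P\subset\mathbb R^q$, where $|P|\ge h^{Ch}$ and $h\ge2$. Then $2^h$ points of $P$ can be placed at the leaves of a tree of height $h$ so that the following holds. Whenever $x,x'$ lie in the left and right halves of a node $v$, and $y$ is not below $v$, the colour $\chi(x,x',y)$ depends only on $v$ and $x\wedge y$.

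**Theorem 3.** Fix $q,t$ and $s\ge4$. Every 3-uniform hypergraph of complexity $t$ on at least
$$2^{C(\log n)^{s-2}\log\log n}$$
points of $\mathbb R^q$ has a clique of size $s$ or an independent set of size $n$.

A polynomial bound was conjectured in [CFPSS], where a quasi-polynomial bound was proved for $q=1$. Jin and Tomon [JT] refuted the conjecture with the lower bound $2^{(\log n)^{4/3-o(1)}}$ for $s=4$. The best general upper bound I know of was Suk's $2^{2^{C\sqrt{\log n\log\log n}}}$ [S]. Theorem 3 shows that the true growth is quasi-polynomial.

The planar result uses a new Erdős–Szekeres inequality. It answers the power diagram question of [XS] for three cells.

**Theorem 4.** Let three rays from a point cut the plane into closed sectors $C_1,C_2,C_3$ with angles less than $\pi$. Let $m_i$ be the largest size of a subfamily of a family $A$ of lines that is enclosed by $C_i$. Then $|A|\le m_1m_2m_3$.

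We do not determine the exponent at the top of the tower for general $d\ge4$, and we do not settle the power diagram question for more than three cells.

## 2. Partitions and Ramsey numbers

In a convex partition, the parts with nonempty interior already cover space. Fix a separating hyperplane, or *wall*, for each pair of them. Each such part is an intersection of half-spaces bounded by walls.

When bounding $R_{d,r}$ from above, we may perturb the hyperplanes generically. Indeed, parts are closed, so a subfamily enclosed after a sufficiently small perturbation was enclosed before it.

**Proposition 5.** $f_{d,r}(n)\le R_{d,r}(n)$.

*Proof.* We use the following theorem (see [KHA]). Let $p$ be prime and $W_p=\{y\in\mathbb R^p:\sum y_l=0\}$. Every continuous $S_p$-equivariant map from the space of $p$-tuples of distinct points of $\mathbb R^{d+1}$ to $W_p^{\,d}$ has a zero.

Let $\mathcal K_1,\dots,\mathcal K_d$ be finite families of full-dimensional convex bodies. Suppose that, for each $i$, every convex $r$-partition has a part containing a member of $\mathcal K_i$. We show that some convex $r$-partition has a member of every $\mathcal K_i$ in every part. The proposition follows by taking the convex hulls of the vertex sets of $n$-element subfamilies.

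The case $r=1$ is trivial. Otherwise write $r=pq$ with $p$ prime. For a closed convex set $C$, put
$$\psi_i(C)=\inf_{(D_1,\dots,D_q)}\ \max_{j}\ \max_{K\in\mathcal K_i}\frac{\operatorname{vol}(K\cap C\cap D_j)}{\operatorname{vol}K},$$
where the infimum is over convex $q$-partitions. This function is Lipschitz with respect to the volume of symmetric differences inside a large ball. Every convex $p$-partition has a part with $\psi_i=1$, since otherwise we could refine it to an $r$-partition violating the hypothesis.

Distinct affine functions $u_1,\dots,u_p$ define a convex partition $C_l=\{z:u_l(z)=\max_k u_k(z)\}$. The numbers $\psi_i(C_l)$ depend continuously and equivariantly on $(u_1,\dots,u_p)$. Subtract their averages over $l$ and apply the quoted theorem. We obtain a partition in which $\psi_i(C_l)$ is independent of $l$, and hence equals $1$, for every $i$.

For each $l$, the families $\{K\in\mathcal K_i:K\subset C_l\}$ now satisfy the hypothesis with $q$ in place of $r$. Apply induction and intersect the resulting parts with $C_l$. ∎

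**Lemma 6.** Let $A$ be a family of $N$ hyperplanes. Suppose that at most $r-1$ hyperplanes $z_1=\theta$ cut space into closed slabs, none of which encloses $n$ members of $A$. Then $f_{d,r}(n)>N$.

*Proof.* Add $d-1$ families of size $N$ whose vertices lie in unit balls about $Me_2,\dots,Me_d$. Suppose a suitable partition exists for every $M$. Along a sequence $M\to\infty$, its $j$th part contains a fixed polytope $K_j$, the convex hull of the vertices of $n$ members of $A$.

Each wall meets all the balls and the convex hull of the vertices of $A$. Hence, along a subsequence, it converges to a hyperplane $z_1=\text{const}$. The projections of $K_1,\dots,K_r$ to the $z_1$-axis therefore have disjoint interiors. But each of these interiors contains one of the at most $r-1$ thresholds $\theta$, a contradiction. ∎

## 3. The tree theorem

A *subtree of height $0$* is a leaf. A *subtree of height $k$* consists of a node and a subtree of height $k-1$ in each of its halves. We use two standard facts.

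**(T1)** If the nodes of a tree of height $a+b-1$ are red and blue, there is a red subtree of height $a$ or a blue subtree of height $b$. To see this when the root is red, apply induction with $(a-1,b)$ to both halves. Consequently a $k$-coloured tree of height $kh$ has a monochromatic subtree of height $h$.

**(T2)** In a tree of height $D$, a set of leaves supporting no subtree of height $h$ has size at most $\sum_{i<h}\binom Di$. Indeed, in one half it supports no subtree of height $h-1$, and induction applies.

We also use two facts about polynomials.

- For finite $W\subset\mathbb R^q$ and $\Delta\ge1$, there is a nonzero polynomial $g_W$ of degree at most $\Delta$ such that $\{g_W\ne0\}$ has $O(\Delta^q)$ connected components, called *cells*, each containing $O(|W|/\Delta^q)$ points of $W$ [GK].
- If $f\ne0$ is a polynomial of bounded degree on $\mathbb R^m$ and $\deg g\le\Delta$, then $\{f=0,\ g\ne0\}$ has $O(\Delta^{m-1})$ connected components [ST, Theorem A.2].

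We apply the second fact to products of cells, as in the regularity lemma of Tidor and Yu [TY].

*Proof of Theorem 2.* Add small positive constants to the $f_i$, so that the colouring is unchanged and $f=\prod f_i$ vanishes on no triple. Then perturb $P$ to have algebraically independent coordinates. Now a nonzero polynomial of degree at most $\Delta$ vanishes at only $O(\Delta^q)$ points of $P$.

Set $D=2h$ and $\Delta=C_0D^2$, with $C_0$ large. We may assume $|P|\ge\Delta^{(q+1)D}$. We assign random subsets of $P$ to the vertices of a tree of height $D$, starting with $P$ at the root.

Suppose a node has received a set $W$ with $|W|\ge\Delta^{q+1}$. Discard the cells of $g_W$ containing fewer than $|W|/\Delta^{q+1}$ points of $W$. These cells and the zero set together contain $O(|W|/\Delta)$ points. Divide the remaining cells into two groups, each containing at least $|W|/3$ points.

Independently choose one cell from each group, with probability proportional to its number of points of $W$. Give the two children the intersections of these cells with $W$. Any particular cell is chosen with probability $O(\Delta^{-q})$. The size of $P$ lets this continue down to the leaves, which receive disjoint nonempty sets.

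Let $u$ be a node strictly above a node $v$, and let $W_u,W_v$ be their sets. Let $X,X'$ be the cells chosen for the children of $v$. Let $Y$ be the cell chosen for the child of $u$ that does not lead to $v$. Call $(u,v)$ *bad* if $X\times X'\times Y$ meets $\{f=0\}$.

Condition on the sets along the path from the root to $v$. Then $X,X',Y$ are independent, and their product is a component of
$$\{g_{W_v}(x)\,g_{W_v}(x')\,g_{W_u}(y)\ne0\}\subset\mathbb R^{3q}.$$
Only $O(\Delta^{3q-1})$ components meet $\{f=0\}$, and each is chosen with probability $O(\Delta^{-3q})$. So $(u,v)$ is bad with probability $O(1/\Delta)$.

A given leaf thus has a bad pair among its ancestors with probability $O(D^2/\Delta)\le1/2$. In some outcome, at least $2^{D-1}>\sum_{i<h}\binom Di$ leaves have no such pair. By (T2), these leaves support a subtree of height $h$. Choose one point from the set at each of its leaves. No pair of its nodes is bad, so every $f_i$ has constant sign on each relevant connected set $X\times X'\times Y$. ∎

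*Proof of Theorem 3.* Put $h=\lceil\log n\rceil$ and apply Theorem 2 with height $h^{s-2}$. Call a pair of comparable nodes *red* if the corresponding triples are edges, and *blue* otherwise. Any $s-1$ pairwise red nodes on a path yield a clique of $s$ leaves. A subtree of height $h$ with only blue pairs yields an independent set of size $2^h$.

It suffices to show that a tree of height $h^{k-1}$ with no $k$ pairwise red nodes on a path has such a blue subtree. This is clear for $k=2$. For $k>2$, let $H=h^{k-2}$. If some node $u$ is red to all nodes of a subtree of height $H$ below it, apply induction on $k$ to that subtree.

Otherwise, we claim that every subtree of height $jH$ contains a subtree of height $j$ with only blue pairs. Let $u$ be its root. By (T1), each half contains a subtree of height $(j-1)H$ whose nodes are all blue to $u$. Induction on $j$ proves the claim. Take $j=h$. ∎

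## 4. Upper bounds for $d\ge3$

### 4.1. A multicolour cups–caps lemma

The exponent $\lfloor r/2\rfloor$ arises because the highest and lowest colours can be eliminated together.

**Lemma 7.** Fix $m$. Let $X$ be an ordered set, and let $s_1,\dots,s_{m-1}$ be real functions on its pairs, with $s_j(x,y)\ne s_j(y,z)$ whenever $x<y<z$. Suppose the triples $x<y<z$ are coloured from $\{1,\dots,m\}$ so that
$$\text{the colour exceeds }j\iff s_j(x,y)<s_j(y,z).$$
If no increasing sequence of length $n$ has all consecutive triples of one colour, then $\log|X|=O(n^{\lfloor m/2\rfloor}\log n)$.

*Proof.* Call edges $xy,yz$ with $x<y<z$ *consecutive*, and give them the colour of $xyz$. Let $F_k$ be the largest chromatic number of a graph on $X$ whose consecutive edges use only an interval of $k$ colours. Colouring each vertex by the length of the longest increasing path ending there gives $F_0\le2$ and $F_1\le n$. Since $|X|=F_m$, it suffices to prove
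$$F_k\le4^nF_{k-2}^{\,4n}.\tag{1}$$

Let $G$ use the colours $p,\dots,q$, where $p<q$, and direct its edges upward. Fix a vertex $x$. For an incoming edge $e$ and an outgoing edge $f$, the inequality $s_{q-1}(e)\le s_{q-1}(f)$ implies $s_p(e)<s_p(f)$. So there is a strictly increasing function $\kappa$ such that all the intervals
$$I_x(e)=[s_p(e),\kappa(s_{q-1}(e))],\qquad I_x(f)=[\kappa(s_{q-1}(f)),s_p(f)]$$
are nonempty. To construct it, take $t\mapsto\max\{s_p(e):e\text{ incoming},\ s_{q-1}(e)\le t\}$, with a very negative value for the empty maximum, and add a small positive strictly increasing function.

The pair $e,f$ has colour $q$ exactly when $I_x(f)$ lies strictly above $I_x(e)$. It has colour $p$ exactly when $I_x(f)$ lies strictly below $I_x(e)$.

Let $a(e)$ be the number of edges in the longest colour-$q$ path ending with $e$. Let $b(e)$ be the same for colour-$p$ paths starting with $e$. Both lie in $\{1,\dots,n\}$. For $1\le i\le n$, put
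$$\alpha_i(x)=\min_{e\text{ incoming},\ a(e)\ge i}\max I_x(e),\qquad
\beta_i(x)=\min_{f\text{ outgoing},\ b(f)\ge i}\max I_x(f),$$
with $\min\emptyset=+\infty$. Merge these two nondecreasing lists into $\gamma_1(x)\le\dots\le\gamma_{2n}(x)$, and let $J_t(x)=[\gamma_t(x),\gamma_{t+1}(x)]$. Partition the vertices into at most $4^n$ groups according to the pattern of the merge.

Consider an edge $e=xy$, $x<y$, inside one group. Put $i=a(e)$ and $j=b(e)$. The definitions and the maximality of the paths give
$$\min I_x(e)\le\alpha_i(x),\quad \max I_x(e)\ge\beta_j(x),\quad
\min I_y(e)\le\beta_j(y),\quad \max I_y(e)\ge\alpha_i(y).$$
If $\alpha_i$ precedes $\beta_j$ in the common pattern, then $I_x(e)$ contains $[\alpha_i(x),\beta_j(x)]$, and $I_y(e)$ meets $[\alpha_i(y),\beta_j(y)]$. So for some $t$, the interval $I_x(e)$ contains $J_t(x)$ and $I_y(e)$ meets $J_t(y)$. If $\beta_j$ precedes $\alpha_i$, the same conclusion holds with $x$ and $y$ exchanged.

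Classify these edges by the case and by $t$, giving at most $4n$ classes. Consecutive edges in one class have intersecting intervals at their common vertex, so their colour is neither $p$ nor $q$. Each class therefore has chromatic number at most $F_{k-2}$. The product colouring gives (1). ∎

### 4.2. Dimension three

Take $N$ generic planes and a convex $r$-partition in which no part encloses $n$ of them. We show that $\log N=O(n^{\lfloor r/2\rfloor}\log^{4r+2}n)$.

**Step 1: planar pictures.** Colour a pair of planes by the sequence, up to reversal, of parts whose interiors their common line meets. This colouring has bounded complexity. By [APPRS], every colouring of pairs of bounded complexity has a monochromatic subset of size $N^{\Omega(1)}$. Pass to such a subset, with common sequence $C_1,\dots,C_m$, where $m\le r$.

Represent planes by affine functions, viewed as vectors in $\mathbb R^4$. For $0<j<m$, let $w_j$ define the wall between $C_j$ and $C_{j+1}$, and be positive on the side of $C_{j+1}$. Let $w_0=1$ and $w_m=-1$. Put
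$$\chi_j(x,y,z)=\operatorname{sgn}\det(x,y,z,w_j).$$
The functional $w\mapsto\det(x,y,z,w)$ is a nonzero multiple of evaluation at the vertex of $x,y,z$. Thus, if this vertex lies in $C_k$, the sequence $\chi_0,\dots,\chi_m$ changes sign exactly once, between indices $k-1$ and $k$.

For each $j<m$, choose generic coordinates on $\mathbb R^4/\mathbb Rw_j$. Keep at least half of the planes, so that their first coordinates have the same sign, and normalize their images to $(1,t_j,g_j)$. By repeated use of the Erdős–Szekeres monotone subsequence theorem, we can retain $N^{\Omega(1)}$ planes, ordered so that every $t_j$ is monotone.

Let $s_j(x,y)$ be the slope between the points $(t_j,g_j)$ representing $x$ and $y$. After reflecting coordinates if necessary,
$$\chi_j(x,y,z)=\operatorname{sgn}\big(s_j(y,z)-s_j(x,y)\big)\qquad(x<y<z).$$
Moreover, $s_j(x,z)$ lies strictly between these two slopes. Extend the indices by $s_{j+m}=-s_j$ and $\chi_{j+m}=-\chi_j$. Any $m+1$ consecutive signs $\chi_j$ then have exactly one change.

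**Step 2: a tree.** Apply Theorem 2 to the colouring that records the signs $\chi_j$ and the relative order of the three planes. The order is encoded by an extra coordinate. Keep one half of the tree. At every remaining node, all leaves in one half precede all leaves in the other, and we call the earlier half the left one. The height $h$ of this tree can be chosen so that $\log N=O(h\log h)$.

For a node $u$ strictly above a node $v$, choose leaves with $x\wedge x'=v$ and $x\wedge y=u$. Set
$$c(u,v)=\Big(\operatorname{sgn}\big(s_j(x,x')-s_j(x,y)\big)\Big)_{0\le j<m}.$$
Whichever half of $v$ contains $x$, this is the sign vector $(\chi_j)$ of the sorted triple when $v$ is in the right half of $u$. It is the negative of that vector when $v$ is in the left half. Hence $c(u,v)$ is well defined, takes at most $2m$ values, and determines the part containing the vertex.

This colouring is transitive: $c(u,v)=c(v,w)=c$ implies $c(u,w)=c$. To see this, compute all three using a single leaf $x$ below $w$.

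**Step 3: separating left from right.** Let $L_c(u)$ be the greatest height of a subtree in the left half of $u$ such that all comparable pairs among its nodes and $u$ have value $c$. Define $R_c(u)$ using the right half. The leaves of such a subtree are enclosed by one part, so these heights are less than $\log n$.

If $v$ is in the left half of $u$ and $c(u,v)=c$, transitivity gives
$$L_c(u)\ge1+\min\{L_c(v),R_c(v)\}.\tag{2}$$
If $v$ is in the right half, the same bound holds for $R_c(u)$.

By (T1), there is a subtree $T$ of height $h'=\lfloor h/\lceil\log n\rceil^{4m}\rfloor$ on whose nodes all the functions $L_c,R_c$ are constant. By (2), a value $c$ that occurs in $T$ with $v$ to the left satisfies $L_c>R_c$. A value that occurs with $v$ to the right satisfies $R_c>L_c$. So **no value occurs on both sides**.

**Step 4: a large cup.** Let $v_1,\dots,v_M$ be the lowest nodes of $T$, in order, where $M=2^{h'-1}$. Let $x_i,x_i'$ be the two leaves of $T$ below $v_i$. For $i<k$ and $u=x_i\wedge x_k$, Step 3 gives $c(u,v_i)\ne c(u,v_k)$. So for some $0\le j<2m$,
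$$s_j(x_i,x_i')<s_j(x_i,x_k)<s_j(x_k,x_k').\tag{3}$$
For fixed $j$, relation (3) on pairs $i<k$ is transitive, by the betweenness of slopes. Label each index by the lengths of the longest chains ending there, one for each $j$. The labels are distinct, so some $j$ has a chain of length at least $M^{1/(2m)}$.

On the planes $x_i$ of this chain, $\chi_j$ is identically positive. Lemma 7 therefore applies with the functions $s_{j+1},\dots,s_{j+m-1}$. A sequence whose consecutive triples have one colour is a cup or a cap in every planar picture, so it is enclosed by one part. Hence $h'=O(n^{\lfloor r/2\rfloor}\log n)$. It follows that $h=O(n^{\lfloor r/2\rfloor}\log^{4r+1}n)$, which gives the required bound on $\log N$.

### 4.3. Higher dimensions

We use the Erdős–Rado argument as in [CFPSS]. Let $M=R_{d-1,r}(n)$, and choose hyperplanes $x_1,\dots,x_{M+1}$ successively from a shrinking pool. After each choice, shrink the pool so that, for every line formed by $d-1$ chosen hyperplanes, all pool members meet that line in the same part.

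These parts are determined by the signs of $\det(x_{i_1},\dots,x_{i_{d-1}},x,w)$, where $w$ is a wall or the constant $1$. These are $O(M^{d-1})$ linear functions of $x\in\mathbb R^{d+1}$, so they have $M^{O(1)}$ sign patterns. An initial pool of size $M^{O(M)}$ therefore suffices.

Inside $x_{M+1}$, some part encloses the traces of $n$ of the hyperplanes $x_1,\dots,x_M$. By construction, it encloses those $n$ hyperplanes. Thus $R_{d,r}(n)\le2^{O(M\log M)}$. With §4.2 and Proposition 5, this proves the upper bounds in Theorem 1(b) and (c).

## 5. Lower bounds

### 5.1. Dimension three

Associate with a point $(t,y)$ the plane $t^2z_1+tz_2+z_3=y$. The first coordinate of a vertex is then the second divided difference of the three points.

Put $m=n-2$. For each $k\ge1$, we construct a set $Q_k$ of $2^{m^k}$ points with distinct abscissae, together with $2k-1$ thresholds. No divided difference will equal a threshold. Every subset whose divided differences all lie in one of the resulting $2k$ intervals will have at most $m+1$ points. After a small perturbation, Lemma 6 with $k=\lfloor r/2\rfloor$ then gives the lower bound in Theorem 1(b).

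Start with $Q_0=\{(0,0),(1,0)\}$. For small $\varepsilon$, put $\varepsilon_i=\varepsilon^{3^i}$ and
$$Q_k=\Big\{\sum_{i=1}^m\big(\varepsilon_it_i,\ i\varepsilon_it_i+\varepsilon_i^2y_i\big):(t_i,y_i)\in Q_{k-1}\Big\}.$$
If two points first differ in position $i$, their slope is $i+\varepsilon_i\sigma+O(\varepsilon_i^2)$, where $\sigma$ is the slope between their $i$th components.

Take three points from left to right, and let $i,j$ be the positions at which the two consecutive pairs first differ. Let $\varepsilon\to0$. If $i=j$, the divided difference tends to that of the $i$th components. Otherwise it tends to $\pm\infty$, with the sign of $j-i$.

For $k=1$ use the threshold $0$. For $k>1$ add thresholds $\pm\theta$ beyond all old thresholds and divided differences. In a subset belonging to one of the two outer intervals, the positions of consecutive pairs are strictly monotone, so it has at most $m+1$ points. In a subset belonging to an inner interval, these positions are all equal, and induction applies.

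### 5.2. Every dimension

We use the point sequences of Eliáš, Matoušek, Roldán-Pensado and Safernová [EMRS]. Their bound concerns subsets of homogeneous order type. One-sided families need not have homogeneous order type, so a further argument is required.

Let $P_1=(1,\dots,m)$, where $m\ge2$. Given $P_{k-1}=(p_1,\dots,p_M)$, let $P_k\subset\mathbb R^k$ consist of the points
$$\sum_{i=1}^M\alpha_i\varepsilon^i(1,p_i),\qquad\alpha\in\{0,1\}^M,$$
in lexicographic order. Then $|P_k|=\operatorname{twr}_k(m)$. Regard $P_k$ as the leaves of a tree whose successive levels, from the root down, are labelled $p_1,\dots,p_M$. Let $\delta(x,y)\in P_{k-1}$ be the label of $x\wedge y$.

For $0\le j\le k$, let $D_j(x_0,\dots,x_j)$ be the sign of the determinant with rows $(1,x_i^1,\dots,x_i^j)$, where superscripts denote coordinates. Suppose $x_0<\dots<x_j$ and the labels $\delta_i=\delta(x_{i-1},x_i)$ are distinct. For small $\varepsilon$, subtracting consecutive rows gives
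$$D_j(x_0,\dots,x_j)=D_{j-1}(\delta_1,\dots,\delta_j).\tag{4}$$
At each stage we perturb $P_k$, preserving (4), so that all $D_j$ are nonzero on distinct points.

For $I=\{x_0,\dots,x_k\}\subset P_k$, put
$$\pi(I,x_i)=(-1)^{k-i}D_k(x_0,\dots,x_k)\,D_{k-1}(x_0,\dots,\widehat{x_i},\dots,x_k).$$
This does not depend on the enumeration of $I$. If the enumeration is increasing and $J=\{\delta_1,\dots,\delta_k\}$ has $k$ elements, then (4) yields
$$\pi(I,x_k)=\pi(J,\delta_k),\qquad\pi(I,x_0)=-\pi(J,\delta_1).\tag{5}$$

Call a sequence in $P_k$ *regular* if it is strictly monotone and, when $k>1$, its sequence of consecutive $\delta$'s is regular in $P_{k-1}$. This is a combinatorial version of the super-monotone sequences of [EMRS]. Subsequences of regular sequences are regular. By (4) and induction, each $D_j$ is constant on the $(j+1)$-term subsequences of a regular sequence.

**Lemma 8.** For all $k,t$ there is $T$, independent of $m$, with the following property. Every strictly monotone sequence of $T$ points in $P_k$, marked alternately L and R, has a regular subsequence of length $t$ that is marked alternately.

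*Proof.* The case $k=1$ is trivial. For $k>1$, the tree spanned by sufficiently many leaves has a path with many branchings to the same side. So our sequence contains $y_1<\dots<y_s$, with $s$ as large as we wish, whose consecutive $\delta$'s are strictly monotone. By symmetry, assume that they increase.

The function $\lambda(z)=\delta(z,y_s)$ is nondecreasing for $z<y_s$ and strictly increasing on the $y_i$. For $2i+1<s$, choose $z_i$ to be $y_{2i}$ or the next larger term of the given sequence, so that the marks of the $z_i$ alternate. Then $\lambda(z_i)$ is strictly increasing, and $\delta(z_i,z_j)=\lambda(z_i)$ for $i<j$. Give $\lambda(z_i)$ the mark of $z_i$ and apply induction in $P_{k-1}$. The corresponding $z_i$ form the required subsequence. ∎

Call $S\subset P_k$ *last-homogeneous* if $\pi(I,\max I)$ is constant over its $(k+1)$-subsets $I$. Define *first-homogeneous* using $\min I$. Let $M_k$ be the largest size of a set of either kind.

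**Lemma 9.** $M_k\le m^{C_k}$ for a constant $C_k$.

*Proof.* Clearly $M_1\le m$. Let $k\ge2$ and let $S$ be last-homogeneous; the other case is symmetric. Fix $x\in S$, and list from the top down the nodes $x\wedge y$ with $y\in S\setminus\{x\}$. Mark a node L or R according to the half containing $x$. The resulting word determines $x$.

Choose any $k$ of these nodes, with label set $J$. Form $I$ from $x$ and one corresponding $y$ for each node. The consecutive $\delta$'s of $I$ are exactly the elements of $J$. The last of them belongs to the highest chosen L-node, or to the lowest chosen node if all are marked R. By (5), the value of $\pi(J,\cdot)$ at this distinguished label is the same for all choices.

In particular, the R-labels are last-homogeneous and the L-labels are first-homogeneous in $P_{k-1}$. So the word has length at most $2M_{k-1}$.

The word also has at most $K$ runs, for some $K=K(k)$. Otherwise Lemma 8 gives a regular sequence of labels containing both patterns $\mathrm R^{k-1}\mathrm L$ and $\mathrm R^{k-2}\mathrm{LR}$. The distinguished label is last in the first pattern and next to last in the second. Since $D_{k-1}$ and $D_{k-2}$ are constant on a regular sequence, the two values of $\pi$ are opposite. This is a contradiction.

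Counting words gives $M_k\le2(2M_{k-1}+1)^K$. ∎

Now put $k=d-1$. To the $i$th point $p$ of $P_k$ associate the hyperplane
$$z_0+p^1z_1+\dots+p^{k-1}z_{k-1}+b_iz_k=p^k$$
in $\mathbb R^d$, where $0<b_1\ll b_2\ll\cdots$ grow sufficiently fast. By Cramer's rule, the $z_k$-coordinate of the vertex associated with $I$ has sign $\pi(I,\max I)$.

After a small perturbation, we have $\operatorname{twr}_{d-1}(m)$ hyperplanes in general position. By Lemma 9, neither side of $z_k=0$ encloses more than $m^{C_k}$ of them. Lemma 6 completes the proof of Theorem 1(c).

## 6. The plane

### 6.1. Proof of Theorem 4

Perturb the lines generically. Throughout, $\{i,j,k\}=\{1,2,3\}$, and $\rho_i$ is the ray that does not bound $C_i$. Give a pair of lines colour $i$ if they cross in $C_i$.

Let $U_i$ be the set of lines meeting both $\rho_j$ and $\rho_k$. Let $V_i$ be the set of lines meeting only $\rho_i$; these miss $C_i$. The six sets partition $A$. A line *precedes* another on a ray if it meets the ray closer to the apex. We use three facts.

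- **(F1)** The relation "$a$ precedes $b$ on $\rho_k$ and $ab$ has colour $i$" is transitive.
- **(F2)** Let $a\in U_i$ and $b\notin U_i$ both meet $\rho_k$. Their colour is $i$ if $b$ precedes $a$, and $j$ otherwise.
- **(F3)** A line of $V_j$ and a line of $V_k$ have colour $i$.

For (F1), lines entering $C_i$ through $\rho_k$ cross there exactly when they leave it, through $\rho_j$ or at infinity, in the opposite order. For (F2), consider the triangle that $a$ cuts from $C_i$. If $b$ precedes $a$, it enters this triangle and must leave through $a$. Otherwise, either $b\in U_j$ and the same argument applies with the roles exchanged, or $b\in V_k$ misses both the triangle and $C_k$. Fact (F3) is immediate.

**Placing the lines in a box.** A line $a\notin U_i\cup V_i$ meets exactly one ray bounding $C_i$. Let $\ell_i(a)$ be the length of the longest colour-$i$ chain along that ray, as in (F1), ending at $a$.

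A *class* in $U_i$ consists of all lines of $U_i$ with given values of $\ell_j$ and $\ell_k$. It is a colour-$i$ clique. Call it *full* if its size is $m_i$. By (F1) and (F2), for a class $Q\subset U_i$:
$$\text{if }b\notin U_i\text{ precedes all of }Q\text{ on }\rho_k,\text{ then }\ell_i(b)\le m_i-|Q|.\tag{6}$$

Map $A$ to the box $\prod_i\{1,\dots,m_i\}$ as follows. A line of $U_i\cup V_i$ gets $j$th and $k$th coordinates $\ell_j$ and $\ell_k$. Its $i$th coordinate is $1$ if it lies in $V_i$. The members of a class $Q\subset U_i$ receive the $|Q|$ largest $i$th coordinates, one each.

Classes $Q\subset U_i$ and $Q'\subset U_j$ do not collide, by (6) applied to the first line of $Q\cup Q'$ on $\rho_k$. A line $b\in V_k$ does not collide with $Q\subset U_i$ either. Indeed, either (6) applies, or some $a\in Q$ precedes $b$, and then $\ell_j(b)>\ell_j(a)$. Two lines of $V_i$ have different labels. So collisions can occur only between $V_i$ and a full class in $U_i$, or between two different sets $V_j,V_k$.

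**Case 1: no class is full, and no ray has its first line in $V_1\cup V_2\cup V_3$.**

Let *axis $i$* consist of the points of the box whose other two coordinates are $1$. Collisions between $V_j$ and $V_k$ lie on this axis. By (F2) applied to the first line on $\rho_j$, the set $V_j$ avoids axis $i$ or avoids axis $k$. Hence at most one axis, say axis $i$, has collisions, and no line of any $V_j$ is at $(1,1,1)$.

The lines on axis $i$ are those of $U_i$ with $\ell_j=\ell_k=1$, those of $V_j$ with $\ell_k=1$, and those of $V_k$ with $\ell_j=1$. They form a colour-$i$ clique, so there are at most $m_i$ of them. Thus $|A|\le m_1m_2m_3$.

**Case 2: up to relabelling, $U_1$ has a full class, or the first line $c$ on $\rho_1$ lies in $V_1$.**

In the latter situation, transfer $c$ to $U_1$, and regard it as the first line on $\rho_2$ and $\rho_3$ instead of $\rho_1$. This slides its endpoints on the boundaries of $C_2$ and $C_3$ past the apex, but past no other endpoint. So (F1)–(F3) remain valid. Recompute the labels. Since $c$ has no crossing of colour 1, $\{c\}$ is a class. Declare it full and place it at $(1,1,1)$.

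In both situations, (6) and this construction give:

$(*)$ On each of $\rho_2$ and $\rho_3$, every full class of $U_1$ has a member preceding all lines outside $U_1$.

Consequently $U_2$ and $U_3$ have no full classes. Also $\ell_3\ge2$ on $V_2$, so $V_2$ and $V_3$ do not collide. All collisions therefore lie in the set $B$ of lines with first coordinate $1$. It remains to prove $|B|\le m_2m_3$.

In each full class, give first coordinate $1$ to the member that is first on $\rho_3$, and call it the *representative*. Two representatives never have colour 1, since the earlier one would extend the class of the later one to a clique of size $m_1+1$. Put $B_0=B\setminus(V_2\cup V_3)$ and $v_i=|B\cap V_i|$.

Make $\rho_1$ the positive vertical axis, with $C_2$ on its right. Representatives cross the vertical axis below all other lines of $B_0$. They cross lines of $U_2$ in $C_2$, and they cross lines of $U_3$ on the left. The only possible colour-1 pairs in $B_0$ consist of a representative and a line of $U_3$. Call a subset of $B_0$ a *right clique* or *left clique* if all its crossings lie on that side of the vertical axis.

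A right clique has colour 2, so its size is at most $m_2$. If it avoids $U_3$, adding $B\cap V_3$ leaves a colour-2 clique. This follows from $(*)$, (F2), (F3), and the fact that two lines on $\rho_3$ with $\ell_1=1$ cannot have colour 1. In that case its size is at most $m_2-v_3$.

We claim the corresponding bounds for a left clique: its size is at most $m_3$, and at most $m_3-v_2$ if it avoids $U_2$. The same reasoning applies once its representatives are replaced by suitable lines that precede everything outside $U_1$ on $\rho_2$. We now find these replacements.

A left clique containing a representative avoids $U_2$. Let $x_1,\dots,x_s$ be its representatives, in order along $\rho_2$. Two lines of $U_1$ have colour 3 exactly when the earlier one on $\rho_2$ has larger slope. A line of $U_1$ and a line of $V_1$ have colour 3 exactly when the former has smaller slope.

Let $y$ be the first line on $\rho_2$ in the class of $x_s$, and take a longest colour-3 chain ending at $y$. By $(*)$, it lies in $U_1$. Let $y_t$ be its member with $\ell_3(y_t)=\ell_3(x_t)$. The lines $x_t,y_t$ coincide or do not have colour 3. So the one that comes first on $\rho_2$, call it $z_t$, also has the smaller slope.

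The minimum of two strictly increasing sequences is strictly increasing, and likewise for decreasing sequences. Hence $z_1,\dots,z_s$ advance along $\rho_2$ with decreasing slopes, and form a colour-3 chain. They precede all lines outside $U_1$, so they have colour 3 with all of $U_3\cup V_2$. Their slopes are at most those of the corresponding $x_t$, so they have colour 3 with the $V_1$-lines of the clique. This proves the claim.

Finally, label each line of $B_0$ by $(p,q)$, the sizes of the largest right and left cliques in which it is highest on the vertical axis. As in the usual proof of the Erdős–Szekeres theorem, these labels are distinct points of an $m_2\times m_3$ grid.

The lines with $p=1$ form a left clique. It avoids $U_2$, because a representative crosses every line of $U_2$ on the right and lies below it on the vertical axis. Similarly, the lines with $q=1$ form a right clique avoiding $U_3$. The lowest line has label $(1,1)$. So at least $v_2+v_3$ grid points are unused, and $|B|=|B_0|+v_2+v_3\le m_2m_3$. ∎

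### 6.2. Proof of Theorem 1(a)

The lower bound is in [XS]. For the upper bound we prove the following.

*If $a,b\ge2$ are integers, $|A|>a^r$ and $|B|>b^r$, then there is a convex $r$-partition in which every part encloses more than $a$ lines of $A$ and more than $b$ lines of $B$.*

We follow the scheme of cutting into two or three parts from [BKS] and [XS]. Call a set *$s$-rich for $A$* if it encloses more than $a^s$ lines of $A$, and similarly for $B$. By induction, it suffices to find two or three convex parts that are $r_i$-rich for both families, where $r_i\ge1$ and $\sum r_i=r$.

For $1\le s<r$ and a unit vector $\theta$, let $t_A(s,\theta)$ be the least $t$ for which $\{z\cdot\theta\le t\}$ is $s$-rich for $A$. This is a minimum of finitely many support functions, so it is Lipschitz in $\theta$. By the Erdős–Szekeres theorem, the sizes of the largest subfamilies enclosed by complementary half-planes have product at least $|A|$. Letting $t$ increase to $t_A(s,\theta)$ shows that $\{z\cdot\theta\ge t_A(s,\theta)\}$ is $(r-s)$-rich for $A$.

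If $t_A(s,\theta)=t_B(s,\theta)$ for some $s$ and $\theta$, we are done. Otherwise give $s$ the sign of $t_A(s,\cdot)-t_B(s,\cdot)$. If $s$ and $r-s$ are both positive, the line $z\cdot\theta=t_A(s,\theta)$ works. The case where both are negative is symmetric.

So assume that $s$ and $r-s$ always have opposite signs, and that $1$ is positive. Let $s+1$ be the least index with negative sign. Then the indices $(r_1,r_2,r_3)=(1,s,r-s-1)$ all have positive sign.

For small $\eta>0$, every sector of angle $\pi-\eta$ that is $r_i$-rich for $A$ is also $r_i$-rich for $B$. To see this, note that $t_A(r_i,\cdot)-t_B(r_i,\cdot)$ is bounded below by a positive constant. So the vertices of some $b^{r_i}+1$ lines of $B$ satisfy $z\cdot\theta<t_A(r_i,\theta)$ for both outer normals $\theta$ of the sector, which differ by the angle $\eta$.

Let $\Delta$ be the standard 2-simplex. For $y\in\Delta$, choose continuously a triangle $w_1w_2w_3$ inscribed in the unit circle, with angles $\eta+(\pi-3\eta)y_i$. For $x\in\Delta$, let $C_i$ be the region where $w_i\cdot z+Mx_i$ is the largest of the three functions. These regions are sectors with angles less than $\pi$, and $C_i$ has angle $\pi-\eta$ when $y_i=0$. Choose $M$ so large that $C_i$ contains no vertex when $x_i=0$.

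Put
$$\alpha_i=1-\max_K\frac{\operatorname{area}(K\cap C_i)}{\operatorname{area}K},$$
where $K$ ranges over the convex hulls of the vertex sets of $(a^{r_i}+1)$-element subfamilies of $A$. Define $\beta_i$ similarly for $B$. These continuous nonnegative functions vanish exactly when $C_i$ is $r_i$-rich for the respective family. By Theorem 4, at every $(x,y)$ some $\alpha_i$ and some $\beta_j$ vanish.

By Brouwer's theorem, the map
$$x_i\mapsto\frac{x_i+\alpha_i}{1+\sum_j\alpha_j},\qquad
y_i\mapsto\frac{y_i+\beta_{i+1}}{1+\sum_j\beta_j}\qquad(i\bmod3)$$
has a fixed point in $\Delta\times\Delta$. There $\alpha_i=x_i\sum_j\alpha_j$ and $\beta_{i+1}=y_i\sum_j\beta_j$.

An index with $\alpha_i=0$ has $x_i>0$, so all $\alpha_j$ vanish. Suppose $\sum_j\beta_j>0$. Then $\beta_{i+1}=0$ implies $y_i=0$, which implies $\beta_i=0$ by the choice of $\eta$. Since some $\beta_j$ vanishes, they all do, a contradiction. Hence every $C_i$ is $r_i$-rich for both families. ∎
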